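\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dc}{dd^c}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\operatorname{MA}}
\title{A short proof of the mixed Monge-Amp\`ere inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32U15}

\begin{document}

\begin{abstract}
We give a short local proof of Dinew's inequality for mixed Monge-Amp\`ere measures, in its full generality. It rests on one Dirichlet problem with smooth positive data and one application of the comparison principle. No capacities, energy estimates or equations with singular right hand side are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $u_1,\dots,u_n$ be smooth plurisubharmonic (psh) functions on a domain $\Omega\subset\mathbb C^n$, and write $(\dc u_i)^n=g_i\,d\lambda$, where $\lambda$ is the Lebesgue measure. A classical inequality for positive semidefinite Hermitian matrices (see \cite{Ga}) gives, at every point,
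\begin{equation}\label{smooth}
\dc u_1\wedge\dots\wedge\dc u_n\geq (g_1\cdots g_n)^{1/n}\,d\lambda .
\end{equation}
Ko\l odziej \cite{K} extended this to nonsmooth functions, keeping $\lambda$ as the reference measure. Monge-Amp\`ere measures are often singular with respect to $\lambda$, however, and the general result is due to Dinew \cite[Theorem 1.3]{D}.

\begin{theorem}\label{main}
Let $u_1,\dots,u_n$ be psh functions on $\Omega$ in the domain of definition of the Monge-Amp\`ere operator. Let $\mu$ be a positive measure on $\Omega$ which puts no mass on pluripolar sets, and let $f_1,\dots,f_n\in L^1(\mu)$ be nonnegative. If $(\dc u_i)^n\geq f_i\,\mu$ for every $i$, then
\begin{equation}\label{goal}
\dc u_1\wedge\dots\wedge\dc u_n\geq (f_1\cdots f_n)^{1/n}\mu .
\end{equation}
\end{theorem}

The condition on pluripolar sets cannot be dropped \cite[Example 4.1]{D}.

We know of two proofs. The original one averages $(\dc u_i)^n$ over small cubes, solves the resulting Dirichlet problems and applies Ko\l odziej's inequality to the solutions. To pass to the limit it shows that the solutions converge in capacity and have bounded energy, which requires Cegrell's energy theory and a stability theorem.

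The simpler proof is that of Dinew and Lu \cite{DL}, who work on a compact K\"ahler manifold and reach the local statement by gluing into a torus. Besides the smooth Calabi--Yau theorem, they use the variational solution of equations with non-pluripolar right hand side, uniqueness and domination principles, a criterion for convergence in capacity, and a structure theorem for non-pluripolar measures. These are combined in a chain of successive approximations. The recent real and Hermitian versions \cite{L,S} follow \cite{D} and \cite{DL} respectively. The alternative argument in \cite{GLZ} treats the case $\mu=\lambda$.

In this note we deduce Theorem \ref{main} directly from \eqref{smooth}. The only existence theorem we need is that of Caffarelli, Kohn, Nirenberg and Spruck, for smooth positive data in a ball. It takes the place of the Calabi--Yau theorem, and the other tools listed above are replaced by the three-line estimate \eqref{chain}. The saving comes from the fact that we never have to show that the solutions of the auxiliary equations converge.

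\medskip
\noindent{\bf Remark.} Several ingredients are borrowed. The plan of regularizing the measure, and the reduction to bounded functions by truncation, come from \cite{D}. The exponential penalty in \eqref{dir} is Berman's device \cite{Be}. It was applied to mixed inequalities, in equations with singular data, in \cite{DL,GLZ}, and \cite{DL} also gives up a factor close to $1$, as we do. A smooth equation of the same shape as \eqref{dir} is used for regularity questions in \cite{Kr}. Moving a convolution from a measure onto a psh function is a known step in existence proofs, see \cite[Section 4.3]{DDL}. What appears to be new is the estimate in Lemma \ref{key}, together with the observation that it suffices for the theorem.

\section{Definitions}

There is nothing to prove for $n=1$, so let $n\geq2$. We put $\dc=2i\partial\overline\partial$, $t^+=\max(t,0)$ and
$$\MA(u_1,\dots,u_n):=\dc u_1\wedge\dots\wedge\dc u_n .$$
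For locally bounded psh functions this is the positive measure defined by Bedford and Taylor \cite{BT}. The letter $B$ always denotes an open ball in $\mathbb C^n$.

The domain of definition of the Monge-Amp\`ere operator is understood as in \cite{Bl,Ce}. On each ball $B\Subset\Omega$ its members belong, after subtracting a constant, to Cegrell's class $\mathcal E(B)$. We need just one property of their mixed measures: for every constant $j$,
\begin{equation}\label{local}
\MA(u_1,\dots,u_n)=\MA\big(\max(u_1,-j),\dots,\max(u_n,-j)\big)
\quad\text{on }\bigcap_i\{u_i>-j\}.
\end{equation}
This is \cite[Theorem 4.1]{KH}, applied to one factor at a time.

We use three standard facts about bounded psh functions on $B$.

\smallskip
\noindent(A) {\it Monotone convergence} \cite[Theorem 2.1]{BT}. The operator $\MA$ is weakly continuous along uniformly bounded decreasing sequences.

\smallskip
\noindent(B) {\it The comparison principle} \cite[Theorem 4.1]{BT}. If $\liminf_{z\to\partial B}(v-u)\geq0$, then $\int_{\{v<u\}}(\dc u)^n\leq\int_{\{v<u\}}(\dc v)^n$. Replacing $v$ by $v+t$ and integrating over $t>0$ gives
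\begin{equation}\label{comp}
\int_B(u-v)^+(\dc u)^n\leq\int_B(u-v)^+(\dc v)^n .
\end{equation}

\noindent(C) {\it The Chern--Levine--Nirenberg inequality} \cite{CLN,BT}. A product of currents $\dc a_i$, with $a_i$ psh and $|a_i|\leq L$, has mass on a compact set $K\subset B$ bounded in terms of $K$, $B$ and $L$ only. Hence, if $a_i,b_i$ are psh, $|a_i|,|b_i|\leq L$ and $\chi\in C_c^\infty(B)$, then
\begin{equation}\label{cln}
\Big|\int\chi\,\MA(a_1,\dots,a_n)-\int\chi\,\MA(b_1,\dots,b_n)\Big|
\leq C\max_i\sup_B|a_i-b_i|
\end{equation}
with $C=C(\chi,B,L)$. Indeed, the difference of the two integrals equals
$$\sum_k\int(a_k-b_k)\,\dc\chi\wedge\bigwedge_{i<k}\dc a_i\wedge\bigwedge_{i>k}\dc b_i .$$

The existence theorem mentioned in the introduction is the following.

\begin{theorem}[\cite{CKNS}]\label{ckns}
Let $\varphi\in C^\infty(\overline B)$, and let $\psi\in C^\infty(\overline B\times\mathbb R)$ be strictly positive and nondecreasing in the last variable. Then there is a psh function $v\in C^\infty(\overline B)$ such that $(\dc v)^n=\psi(z,v)\,d\lambda$ in $B$ and $v=\varphi$ on $\partial B$.
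\end{theorem}

This is also a special case of \cite[Theorem 1.1]{GL}, since for $B=\{|z-a|<r\}$ and $A$ large, $\varphi+A(|z-a|^2-r^2)$ is a strictly psh subsolution.

Finally, let $\rho_\e\geq0$ be the standard radial mollifier, supported in $\{|z|\leq\e\}$. If $u$ is psh, the functions $u_\e:=u*\rho_\e$ are smooth and psh, and decrease to $u$ as $\e\downarrow0$. If $\sigma$ is a finite positive measure with compact support in $B$, we put $\sigma_\e:=(\sigma*\rho_\e)\,d\lambda$. For small $\e$ this measure has a smooth density with compact support in $B$, and
\begin{equation}\label{dual}
\int h\,d\sigma_\e=\int h*\rho_\e\,d\sigma,\qquad h\in C(B).
\end{equation}
In particular $\sigma_\e\to\sigma$ weakly.

\section{Proof of the main theorem}

If $(\dc u)^n\geq\sigma$ implied $(\dc u_\e)^n\geq\sigma_\e$, we could apply \eqref{smooth} to the mollified functions and let $\e\to0$. As a substitute we construct a smooth function which satisfies almost this inequality and is close to $u_\e$ in $L^1(\sigma_\e)$.

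\begin{lemma}\label{key}
Let $u$ be a bounded psh function in a neighbourhood of $\overline B$, let $\sigma\leq(\dc u)^n$ be a positive measure with compact support in $B$, and let $0<\theta<1$. Then for all small $\e>0$ there are psh functions $v^\e\in C^\infty(\overline B)$ such that
$$v^\e\leq u_\e,\qquad(\dc v^\e)^n\geq\theta\sigma_\e,\qquad
\lim_{\e\to0}\int(u_\e-v^\e)\,d\sigma_\e=0 .$$
\end{lemma}

\begin{proof}
Fix a small $\e$ and choose $M=M(\e)>0$ with $(\dc u_\e)^n\leq M\,d\lambda$ on $\overline B$. By Theorem \ref{ckns} there is a psh solution $v=v^\e\in C^\infty(\overline B)$ of
\begin{equation}\label{dir}
\begin{cases}
(\dc v)^n=\theta\sigma_\e+Me^{M(v-u_\e)/\e}\,d\lambda&\text{in }B,\\
v=u_\e&\text{on }\partial B.
\end{cases}
\end{equation}
Clearly $(\dc v)^n\geq\theta\sigma_\e$. If $v-u_\e$ had a positive maximum, it would be attained at an interior point. At that point $0\leq\dc v\leq\dc u_\e$, so $(\dc v)^n\leq M\,d\lambda$, which contradicts \eqref{dir}. Hence $h:=u_\e-v\geq0$.

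Put $I:=\int h\,d\sigma_\e$, a finite number, and $\eta(\e):=\int(u_\e*\rho_\e-u)\,d\sigma$. We use in turn \eqref{dual}, the inequality $v*\rho_\e\geq v$, the hypothesis $\sigma\leq(\dc u)^n$, \eqref{comp}, the inequality $u\leq u_\e$, \eqref{dir}, and $te^{-t}\leq1$:
\begin{equation}\label{chain}
\begin{aligned}
I-\eta(\e)&=\int(u-v*\rho_\e)\,d\sigma\leq\int(u-v)\,d\sigma\\
&\leq\int_B(u-v)^+(\dc u)^n\leq\int_B(u-v)^+(\dc v)^n\leq\int_Bh\,(\dc v)^n\\
&=\theta I+\int_BMh\,e^{-Mh/\e}\,d\lambda\leq\theta I+\e\lambda(B).
\end{aligned}
\end{equation}
Here \eqref{comp} applies because $v-u$ is lower semicontinuous on $\overline B$ and equals $u_\e-u\geq0$ on $\partial B$. Thus
$$(1-\theta)\,I\leq\eta(\e)+\e\lambda(B).$$
Since $u(z)\leq u_\e*\rho_\e(z)\leq\sup_{|y-z|\leq2\e}u(y)$ and $u$ is bounded and upper semicontinuous, dominated convergence gives $\eta(\e)\to0$.
\end{proof}

The lemma gives the theorem for bounded functions and $f_1=\dots=f_n=1$.

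\begin{proposition}\label{bounded}
Let $u_1,\dots,u_n$ be bounded psh functions in a neighbourhood of $\overline B$, and let $\sigma$ be a positive measure with compact support in $B$. If $(\dc u_i)^n\geq\sigma$ for every $i$, then $\MA(u_1,\dots,u_n)\geq\sigma$.
\end{proposition}

\begin{proof}
Fix $\theta,\delta\in(0,1)$ and $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$. Write $u_{i,\e}=u_i*\rho_\e$, let $v_i^\e$ be given by Lemma \ref{key} for $u_i$, and put
$$w_i^\e:=\max(v_i^\e,\,u_{i,\e}-\delta),\qquad
G_\e:=\{z\in B:\ v_i^\e(z)>u_{i,\e}(z)-\delta\ \text{ for all }i\}.$$
By Chebyshev's inequality and the lemma,
$$\sigma_\e(B\setminus G_\e)\leq\frac1\delta\sum_i\int(u_{i,\e}-v_i^\e)\,d\sigma_\e\longrightarrow0
\qquad\text{as }\e\to0 .$$
On the open set $G_\e$ each $w_i^\e$ equals the smooth function $v_i^\e$. So \eqref{smooth} gives
$$\MA(w_1^\e,\dots,w_n^\e)\geq\theta\sigma_\e\quad\text{on }G_\e .$$
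On all of $B$ the functions $w_i^\e$ are psh and satisfy $u_{i,\e}-\delta\leq w_i^\e\leq u_{i,\e}$. In particular they are bounded independently of $\e$, $\delta$ and $\theta$. By \eqref{cln}, with $C$ independent of these three parameters,
\begin{align*}
\int\chi\,\MA(u_{1,\e},\dots,u_{n,\e})+C\delta
&\geq\int\chi\,\MA(w_1^\e,\dots,w_n^\e)\\
&\geq\theta\int\chi\,d\sigma_\e-\sigma_\e(B\setminus G_\e).
\end{align*}
Letting $\e\to0$ and using (A), we obtain
$$\int\chi\,\MA(u_1,\dots,u_n)+C\delta\geq\theta\int\chi\,d\sigma .$$
Now let $\delta\to0$ and $\theta\to1$.
\end{proof}

The general case follows by cutting the measure into pieces.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{goal} on each ball $B\Subset\Omega$. By monotone convergence we may assume that the $f_i$ are Borel functions taking finitely many values. The set $P=\bigcup_i\{u_i=-\infty\}$ is pluripolar, so $\mu(P)=0$. Split $B\setminus P$ into countably many disjoint Borel sets $E\Subset B$, on each of which all the $f_i$ are constant and all the $u_i$ are bounded below. By countable additivity it is enough to prove \eqref{goal} on one such set $E$.

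Let $f_i=c_i$ and $u_i>-j$ on $E$. We may assume that every $c_i$ is positive, since otherwise the right hand side of \eqref{goal} vanishes on $E$. Put
$$\sigma:=\mathbf 1_E\,\mu,\qquad\tilde u_i:=c_i^{-1/n}\max(u_i,-j).$$
The functions $\tilde u_i$ are psh and bounded near $\overline B$. By \eqref{local}, with all entries equal to $u_i$,
$$(\dc\tilde u_i)^n\geq c_i^{-1}\,\mathbf 1_E\,(\dc u_i)^n\geq\sigma .$$
Hence \eqref{local} and Proposition \ref{bounded} give
\[
\mathbf 1_E\,\MA(u_1,\dots,u_n)
=(c_1\cdots c_n)^{1/n}\,\mathbf 1_E\,\MA(\tilde u_1,\dots,\tilde u_n)
\geq(c_1\cdots c_n)^{1/n}\,\mathbf 1_E\,\mu .\qedhere
\]
\end{proof}

\section{The K\"ahler manifold case}

The same argument gives the known global version of the inequality (see \cite[Section 5]{D} and \cite{BEGZ}). Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $T_1,\dots,T_n$ be closed positive $(1,1)$-currents on $X$, with local psh potentials $u_i$. Their non-pluripolar product $\langle T_1\wedge\dots\wedge T_n\rangle$ is the measure which vanishes on $\bigcup_i\{u_i=-\infty\}$ and, for every $j$, agrees with the right hand side of \eqref{local} on $\bigcap_i\{u_i>-j\}$; see \cite{BEGZ}.

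\begin{theorem}
Let $\mu$ be a positive measure on $X$ which puts no mass on pluripolar sets, and let $f_1,\dots,f_n\in L^1(\mu)$ be nonnegative. If $\langle T_i^n\rangle\geq f_i\,\mu$ for every $i$, then
$$\langle T_1\wedge\dots\wedge T_n\rangle\geq(f_1\cdots f_n)^{1/n}\mu .$$
\end{theorem}

\begin{proof}
The statement can be checked in coordinate charts. In deducing Theorem \ref{main} from Proposition \ref{bounded} we used only that the products are positive measures satisfying \eqref{local}. For non-pluripolar products this holds by definition.
\end{proof}

This includes the case $T_i=\omega_i+\dc\varphi_i$, with K\"ahler forms $\omega_i$ and $\varphi_i\in\mathcal E(X,\omega_i)$, which is the one treated in \cite{D}.

\begin{thebibliography}{CKNS}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Be]{Be} R. J. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019), 365--394.

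\bibitem[Bl]{Bl} Z. B\l ocki, \emph{The domain of definition of the complex Monge-Amp\`ere operator}, Amer. J. Math. 128 (2006), 519--530.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[CKNS]{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II. Complex Monge-Amp\`ere, and uniformly elliptic, equations}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem[Ce]{Ce} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[CLN]{CLN} S. S. Chern, H. I. Levine, L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in: Global Analysis (Papers in honor of K. Kodaira), Univ. of Tokyo Press, 1969, 119--139.

\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021), 95--132; arXiv:1807.00276.

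\bibitem[D]{D} S. Dinew, \emph{An inequality for mixed Monge-Amp\`ere measures}, Math. Z. 262 (2009), 1--15; arXiv:0705.0974.

\bibitem[DL]{DL} S. Dinew, C. H. Lu, \emph{Mixed Hessian inequalities and uniqueness in the class $\mathcal E(X,\omega,m)$}, Math. Z. 279 (2015), 753--766; arXiv:1404.6202.

\bibitem[Ga]{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem[GL]{GL} B. Guan, Q. Li, \emph{Complex Monge-Amp\`ere equations and totally real submanifolds}, Adv. Math. 225 (2010), 1185--1223; arXiv:0910.1851.

\bibitem[GLZ]{GLZ} V. Guedj, C. H. Lu, A. Zeriahi, \emph{Weak subsolutions to complex Monge-Amp\`ere equations}, J. Math. Soc. Japan 71 (2019), 727--738; arXiv:1703.06728.

\bibitem[K]{K} S. Ko\l odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 667--686.

\bibitem[KH]{KH} Nguyen Van Khue, Pham Hoang Hiep, \emph{A comparison principle for the complex Monge-Amp\`ere operator in Cegrell's classes and applications}, Trans. Amer. Math. Soc. 361 (2009), 5539--5554. Theorem number as in the preprint arXiv:0704.0359.

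\bibitem[Kr]{Kr} \emph{An analytic proof of the Krylov estimates for the complex Monge-Amp\`ere equation and applications}, preprint, arXiv:1706.07392.

\bibitem[L]{L} N. Q. L\^e, \emph{A variational approach to degenerate Monge-Amp\`ere equations with mixed measures and monotonicity}, preprint, arXiv:2603.19114.

\bibitem[S]{S} H. Sun, \emph{Mixed Hessian inequalities on Hermitian manifolds and applications}, preprint, arXiv:2512.08552.

\end{thebibliography}

\end{document}
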